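\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\fn}[1]{\textup{\textsc{#1}}}
\SetKwProg{Fn}{Function}{:}{}

\title{Incremental Approximate Maximum Flow\\ via One Forest per Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Goranci, Henzinger,
R\"acke and Sricharan [ICALP '25, TALG '26]: a $(1-\eps)$-approximate maximum
$s$-$t$ flow in an undirected, uncapacitated graph can be maintained under $m$
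edge insertions in $\tO(m+nF^*/\eps)$ total time, where $F^*$ is the final
maximum flow value.

The original proof builds a cut sparsification framework for balanced directed
graphs on top of the cut counting theorem of Fung et al. We replace both by one
averaging step and one union bound, which describe each cut by the edges where
it crosses a single forest. We also save a logarithmic factor in the
$nF^*/\eps$ term, and we let the adversary see the state of the algorithm.
\end{abstract}

\section{Introduction}

The augmenting path method finds a maximum flow of value $F^*$ in an
uncapacitated graph with $n$ vertices and $m$ edges by searching the residual
graph about $F^*$ times. Karger and Levine~\cite{KL15} showed that in
undirected graphs most of these searches can be run on a small random sample of
the edges, which gives a running time of $\tO(m+nF^*)$.\footnote{The notation
$\tO$ hides polylogarithmic factors, and $\tO_\eps$ also hides powers of
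$1/\eps$.} Cen et al.~\cite{CCPS21} explained this result in terms of balanced
directed cuts. Related sampling methods have recently been developed, with
subpolynomial overhead, for directed flows~\cite{Li26} and for
matchings~\cite{LLZ26}.

When edges are inserted one at a time, there are three kinds of fast algorithms
with a $(1-\eps)$ guarantee; see Table~\ref{tab:results}. Continuous
optimization gives total time $m^{1+o(1)}/\eps$, even for directed graphs with
capacities~\cite{CKL24}. A second group of results targets dense graphs and
takes total time $\tO_\eps(n^2)$~\cite{KP26,GKP26}. Finally, Goranci,
Henzinger, R\"acke and Sricharan~\cite{GHRS25} (GHRS from now on) made the
Karger--Levine algorithm incremental. Their main theorem gives total time
$O(m\log(n)\alpha(n)+nF^*\log^3(n)/\eps)$, where $\alpha$ is the inverse
Ackermann function. It holds with probability $1-4/n$ against an adversary who
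sees the output.

The GHRS algorithm is short, but its analysis is not. It goes through a general
sparsification theorem for balanced directed cuts. That theorem needs
connectivity classes, overlapping decompositions, Chernoff bounds, and the
bound of Fung et al.~\cite{FHHP19} on the number of cut projections, which in
turn rests on edge splitting-off. It is natural to ask:
\begin{center}
\fbox{Can the GHRS theorem be proved from first principles, without cut sparsifiers?}
\end{center}
We show that it can. The following statement contains their theorem.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is a randomized algorithm that maintains an
$s$-$t$ flow in an undirected, uncapacitated $n$-vertex graph under $m$ edge
insertions in total time
\[
O\bigl(m\log n+nF^*\log^2(n)/\eps\bigr),
\]
where $F^*$ is the maximum flow value of the final graph. With probability at
least $1-1/n$, the flow is $(1-\eps)$-approximate after every insertion. This
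holds even if the adversary sees both the output and the internal state of the
algorithm.
\end{theorem}

The proof invokes no outside theorem. As in~\cite{GHRS25}, we work with simple
graphs, and the argument extends to parallel edges (Remark~\ref{rem:multi}).

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Graphs} & \textbf{Problem} & \textbf{Total time} & \textbf{Reference}\\
\midrule
directed, capacitated & fixed $s,t$ & $m^{1+o(1)}/\eps$ & \cite{CKL24}\\
undirected, capacitated & all-pairs values & $\tO(n^2/\eps^7)$ & \cite{GKP26}\\
undirected, uncapacitated & fixed $s,t$ &
  $O(m\log(n)\alpha(n)+nF^*\log^3(n)/\eps)$ & \cite{GHRS25}\\
undirected, uncapacitated & fixed $s,t$ &
  $O(m\log n+nF^*\log^2(n)/\eps)$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Selected bounds for $(1-\eps)$-approximate maximum flow under edge insertions.}
\label{tab:results}
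\end{table}

\subsection{Technical Overview}

The algorithm is that of GHRS, with lighter data structures. It packs the edges
greedily into Nagamochi--Ibaraki forests $T_1,T_2,\dots$~\cite{NI92} and looks
for augmenting paths only within a set $H$ of edges. New edges join $H$. After
each augmentation, $H$ is replaced by a fresh sample in which $T_i$ is sampled
at a rate proportional to $1/i$, the rate used for cut sparsifiers
in~\cite{FHHP19}.

When the search gets stuck, it has reached a vertex set $S$ with no sampled
residual arc leaving it. If at most an $\eps/2$ fraction of \emph{all} arcs
leaving $S$ are residual, then the flow nearly saturates this cut and is
$(1-\eps)$-approximate. So the sample does not have to estimate any cut. It
only has to contain one residual arc from each cut where the fraction is
larger. The difficulty is that there are exponentially many cuts.

We overcome it with two observations. First, if we know the $q$ arcs along
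which $T_i$ leaves $S$, then we know which arcs of all later forests leave $S$,
because their endpoints are connected in $T_i$. There are at most $n^{2q}$
choices for these $q$ arcs. Second, give each arc of $T_j$ weight $1/j$. Such an
arc is accounted for by each of the $j$ forests $T_1,\dots,T_j$, so over all
forests it contributes exactly $1$. By averaging, some forest crosses the cut
$q$ times and accounts for residual weight more than $\eps q/2$. The sample
misses this much weight with probability at most $n^{-5q}$, which is enough
for a union bound.

Counting cuts by the edges where they cross a tree of a packing is an idea of
Karger~\cite{Kar00}, who applied it to near-minimum cuts. Taking the union bound
over only the well-connected part of a cut, with earlier forests certifying
later ones, is an idea of Fung et al.~\cite{FHHP19}. Our contribution is to
join the two through the averaging step, which treats all cut sizes and all
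forests at once.

\section{Preliminaries}

\subsection{Graphs and flows}

\paragraph{Arcs and cuts}
Let $G=(V,E)$ be a simple undirected graph on $n\ge2$ vertices, with distinct
terminals $s,t$. Each edge $uv$ has two \emph{arcs}, $(u,v)$ and $(v,u)$. For
$S\subseteq V$, let $\partial S$ be the set of arcs $(u,v)$ with $u\in S$ and
$v\notin S$. It contains exactly one arc of each edge that crosses the cut.

\paragraph{Flows}
Our flows assign values $f(u,v)=-f(v,u)\in\{-1,0,1\}$ to the arcs, with zero
net outflow at every vertex other than $s$ and $t$. The \emph{value} $F$ is the
net outflow at $s$. Summing the net outflows over a set $S$ with $s\in S$ and
$t\notin S$ gives
\begin{equation}\label{eq:flow}
F=\sum_{a\in\partial S}f(a).
\end{equation}
The same identity shows that no flow, integral or not, has value above
$|\partial S|$. In particular, the maximum value is less than $n$. A flow is
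\emph{$(1-\eps)$-approximate} if its value is at least $1-\eps$ times the
maximum. An arc $a$ is \emph{residual} if $f(a)<1$. For $H\subseteq E$, let
$H_f$ be the directed graph formed by the residual arcs of the edges in $H$.
Pushing one unit along an $s\to t$ path in $H_f$ gives a flow of value $F+1$.

\paragraph{Model}
The graph starts with no edges. The adversary chooses each insertion knowing
the entire past execution, including its random choices. As in~\cite{GHRS25},
we do not count the one-time $O(n)$ cost of setting up the vertices. Drawing a
uniformly random entry of an array takes constant time.

\subsection{Sampling parameters}

\begin{definition}[NI index~\cite{NI92}]\label{def:ni}
An \emph{NI packing} of $G$ is a partition of $E$ into nonempty forests
$T_1,\dots,T_k$ such that, whenever $i\le j$, the endpoints of every edge of
$T_j$ are connected in $T_i$. The arcs $a$ of the edges in $T_j$ have
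\emph{index} $\ell(a)=j$.
\end{definition}

Each forest has fewer than $n$ edges. Also $k<n$, since an endpoint of an edge
of $T_k$ is incident to an edge of every forest.

\section{Incremental Maximum Flow}\label{sec:flow}

In this section we prove that Algorithm~\ref{alg:flow} has the guarantees of
Theorem~\ref{thm:main}. It stores the flow $f$ and its value $F$ explicitly.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Incremental approximate maximum flow, after~\cite{GHRS25}}
\label{alg:flow}
\Fn{\fn{Initialize}$(\eps)$}{
  $\rho\gets\lceil 10\,n\ln(n)/\eps\rceil$, $F\gets0$, $H\gets\emptyset$\;
}
\Fn{\fn{Insert}$(e)$}{
  add $e$ to the first forest $T_i$ in which it closes no cycle (possibly a new one)\;
  add $e$ to $H$, with zero flow\;
  \While{$H_f$ contains an $s\to t$ path}{
    push one unit along the path and set $F\gets F+1$\;
    $H\gets\fn{Sample}$\;
  }
}
\Fn{\fn{Sample}}{
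  from each forest $T_i$, draw $\lceil\rho/i\rceil$ edges, uniformly and independently\;
  \Return the edges drawn\;
}
\end{algorithm}

\begin{definition}[Phase]
\emph{Phase $p$} is the part of the execution during which $F=p$.
\end{definition}

Phase $0$ begins with the empty graph, and every later phase begins with a call
to \fn{Sample}. Since $f$ is always feasible, there are at most $F^*<n$ such
calls. The analysis relies on two statements, which we prove in
Sections~\ref{sec:ni} and~\ref{sec:hit}.

\begin{lemma}\label{lem:ni}
The forests of Algorithm~\ref{alg:flow} always form an NI packing. They can be
maintained, each as an array of edges, in $O(m\log n)$ total time.
\end{lemma}

\begin{theorem}\label{thm:hit}
Fix a graph, an NI packing of it, and any set $R$ of arcs. Call $S\subseteq V$
\emph{balanced} if $|R\cap\partial S|>\frac\eps2|\partial S|$. With probability
at least $1-1/n^2$, the output of \fn{Sample} contains, for every balanced $S$
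simultaneously, the edge of some arc in $R\cap\partial S$.
\end{theorem}

\subsection{Running time}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:flow} always runs in total time
$O(m\log n+nF^*\log^2(n)/\eps)$.
\end{lemma}
\begin{proof}
A call to \fn{Sample} makes at most
$\sum_{i<n}(\rho/i+1)=O(n\log^2(n)/\eps)$ draws, each in constant time.

Within a phase, $H_f$ only gains arcs. We start a graph search from $s$ at the
beginning of the phase, and resume it whenever a new arc leads from a reached
vertex to an unreached one. If $t$ is reached, parent pointers give the path.
Each arc is handled $O(1)$ times, so the phase costs $O(1)$ per vertex, per
draw, and per edge inserted during it. Now sum over phase $0$ and the at most
$F^*$ later phases, and add the cost from Lemma~\ref{lem:ni}.
\end{proof}

\subsection{Correctness}

\begin{lemma}\label{lem:correct}
With probability at least $1-1/n$, the flow is $(1-\eps)$-approximate whenever
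\fn{Insert} returns.
\end{lemma}
\begin{proof}
Consider the graph at the beginning of a phase, and let $R$ be its set of
residual arcs. Call the phase \emph{good} if its initial set $H$ satisfies the
conclusion of Theorem~\ref{thm:hit}. Phase $0$ is good, since the empty graph
has no balanced set. For $p\ge1$, condition on the whole execution up to the
$p$-th call to \fn{Sample}. This fixes the graph, the packing and $R$, whatever
the adversary does, and the draws are fresh. So phase $p$ occurs and fails to
be good with probability at most $1/n^2$. As $p<n$, all phases are good with
probability at least $1-1/n$.

Suppose that \fn{Insert} returns during a good phase. Let $S$ be the set of
vertices reachable from $s$ in $H_f$. Then $t\notin S$, and no arc of $H_f$
leaves $S$. An edge inserted during this phase lies in $H$ and carries no flow,
so both of its arcs are in $H_f$ and it does not cross the cut. Hence
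$\partial S$ and the flow on it are the same as at the beginning of the phase.

No arc of $R\cap\partial S$ had its edge sampled, as it would be an arc of
$H_f$ leaving $S$. Since the phase is good, it follows that
$|R\cap\partial S|\le\frac\eps2|\partial S|$. The arcs of
$\partial S\setminus R$ carry flow $1$, and the others carry at least $-1$. By
\eqref{eq:flow},
\[
F\;\ge\;|\partial S|-2|R\cap\partial S|\;\ge\;(1-\eps)|\partial S|,
\]
and $|\partial S|$ is at least the current maximum flow value.
\end{proof}

Lemmas~\ref{lem:time} and~\ref{lem:correct} together give Theorem~\ref{thm:main}.

\section{Incremental Nagamochi--Ibaraki forests}\label{sec:ni}

Like GHRS, we find the forest of a new edge by binary search. In place of
union-find we use the textbook method of relabeling the smaller component.

\begin{proof}[Proof of Lemma~\ref{lem:ni}]
An edge enters $T_j$ only if its endpoints are connected in all earlier
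forests, and forests only grow. So the forests form an NI packing. It follows
that two vertices connected in $T_j$ are connected in every earlier forest. In
particular, the forests in which a vertex $v$ is not isolated form a prefix
$T_1,\dots,T_{d(v)}$.

Each vertex $v$ keeps a growing array with the labels of its components in
these $d(v)$ forests. Each such component keeps its size and a list of its
vertices. Distinct vertices $u,v$ are connected in $T_i$ exactly when
$i\le\min\{d(u),d(v)\}$ and their $i$-th labels agree. Thus binary search finds
the forest $T_i$ for a new edge $uv$ in $O(\log n)$ time.

We append $uv$ to the array of $T_i$. Both endpoints have at least $i-1$
labels, and an endpoint with exactly $i-1$ receives a new singleton component
as its $i$-th. We then merge the two components by relabeling the vertices of
the smaller one. There are at most $2m$ label entries. Each changes at most
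$\log_2n$ times, because its component at least doubles in size every time.
\end{proof}

\section{Hitting balanced cuts}\label{sec:hit}

It remains to prove Theorem~\ref{thm:hit}. The \emph{weight} of a set $X$ of
arcs is $w(X)=\sum_{a\in X}1/\ell(a)$. For $S\subseteq V$ and $1\le i\le k$, let
\[
A_i(S)=\{a\in\partial S:\ell(a)=i\},
\qquad
X_i(S)=\{a\in R\cap\partial S:\ell(a)\ge i\}.
\]
The two observations from the overview are as follows.

\begin{lemma}\label{lem:determine}
The set $X_i(S)$ depends only on $i$ and $A_i(S)$, and it is empty if $A_i(S)$
is empty.
\end{lemma}

\begin{lemma}\label{lem:average}
If $S$ is balanced, then $w(X_i(S))>\frac\eps2|A_i(S)|$ for some $i$.
\end{lemma}

We first deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
Call a set $A$ of arcs a \emph{witness} if $A=A_i(S)$ for some $S$ and $i$ with
$w(X_i(S))>\frac\eps2|A|$. Then $X_i(S)$ is nonempty, so $A$ is nonempty by
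Lemma~\ref{lem:determine}. Thus $A$ determines $i$, the index of its arcs, and
by the same lemma it determines the set $X_i(S)$, which we denote by $X(A)$. By
Lemma~\ref{lem:average}, every balanced $S$ has a witness $A$ with
$X(A)\subseteq R\cap\partial S$. So it suffices that the sample hits $X(A)$ for
every witness $A$.

Fix a witness $A$, and let $x_j$ be the number of arcs of index $j$ in $X(A)$.
These arcs belong to distinct edges, since they all lie in one set
$\partial S$. As $|T_j|\le n$, the probability that none of the edges of $X(A)$
is drawn equals
\begin{equation}\label{eq:miss}
\prod_{j=1}^k\Bigl(1-\frac{x_j}{|T_j|}\Bigr)^{\lceil\rho/j\rceil}
\le\exp\Bigl(-\frac\rho n\,w(X(A))\Bigr)
\le\exp\Bigl(-\frac{10\ln n}{\eps}\cdot\frac\eps2|A|\Bigr)
=n^{-5|A|}.
\end{equation}
There are at most $n^2$ arcs, and hence at most $n^{2q}$ witnesses of size $q$.
The probability that some $X(A)$ is missed is therefore at most
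\[
\sum_{q\ge1}n^{2q}\,n^{-5q}=\frac1{n^3-1}\le\frac1{n^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:determine}]
Let $(u,v)$ be an arc of index at least $i$. By Definition~\ref{def:ni}, $T_i$
contains a path from $u$ to $v$. This path exits $S$ exactly when it traverses
an arc of $A_i(S)$ forwards, and enters $S$ exactly when it traverses one
backwards. Hence $(u,v)\in\partial S$ if and only if the path traverses more
arcs of $A_i(S)$ forwards than backwards. This condition refers to $S$ only
through $A_i(S)$, and it fails if $A_i(S)$ is empty.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
An arc of $R\cap\partial S$ with index $j$ has weight $1/j$ and lies in exactly
$j$ of the sets $X_i(S)$. The sets $A_i(S)$ partition $\partial S$. Therefore
\[
\sum_{i=1}^k w(X_i(S))=|R\cap\partial S|>\frac\eps2|\partial S|
=\sum_{i=1}^k\frac\eps2|A_i(S)|,
\]
and some term on the left exceeds the corresponding term on the right.
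\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}[Parallel edges]\label{rem:multi}
GHRS note that their result extends to multigraphs when an upper bound on $m$
is known. The same is true here. Given $M\ge\max\{m,n\}$, set
$\rho=\lceil10\,n\ln(M)/\eps\rceil$. There may now be up to $M$ forests, so
\fn{Sample} should not visit them all. Instead, for each power of two $b<2M$,
it repeats the following $2\rho$ times: choose $i\in\{1,\dots,b\}$ uniformly
and, if $i\le k$, draw a uniform edge of $T_i$.

The power $b\in[j,2j)$ shows that each edge of $T_j$ is drawn at least
$\rho/(nj)$ times in expectation. The draws are independent, so $X(A)$ is
missed with probability at most $\exp(-\rho\,w(X(A))/n)\le M^{-5|A|}$, which
replaces~\eqref{eq:miss}. There are at most $2M\le M^2$ arcs and at most $M$
calls to \fn{Sample}. The rest of the proof is unchanged, and it gives failure
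probability at most $1/M$ and total time $O(m\log M+nF^*\log^2(M)/\eps)$.
\end{remark}

\begin{thebibliography}{CKL+24}
\small

\bibitem[CCPS21]{CCPS21}
R.~Cen, Y.~Cheng, D.~Panigrahi, and K.~Sun.
Sparsification of directed graphs via cut balance. ICALP 2021.

\bibitem[CKL+24]{CKL24}
L.~Chen, R.~Kyng, Y.~P. Liu, S.~Meierhans, and M.~Probst Gutenberg.
Almost-linear time algorithms for incremental graphs: Cycle detection, SCCs,
$s$-$t$ shortest path, and minimum-cost flow. STOC 2024.

\bibitem[FHHP19]{FHHP19}
W.~S. Fung, R.~Hariharan, N.~J.~A. Harvey, and D.~Panigrahi.
A general framework for graph sparsification.
\emph{SIAM J. Comput.}, 48(4), 2019. Also STOC 2011.

\bibitem[GHRS25]{GHRS25}
G.~Goranci, M.~Henzinger, H.~R\"acke, and A.~R. Sricharan.
Incremental approximate maximum flow via residual graph sparsification.
ICALP 2025; \emph{ACM Trans. Algorithms}, 2026. arXiv:2502.09105.

\bibitem[GKP+26]{GKP26}
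G.~Goranci, R.~Kyng, M.~Probst Gutenberg, Y.~Zhao, and G.~Z\"ocklein.
Partially-dynamic all-pairs maxflow and effective resistance via stable
sparsifiers. arXiv:2608.26037, 2026.

\bibitem[Kar00]{Kar00}
D.~R. Karger. Minimum cuts in near-linear time. \emph{J. ACM}, 47(1), 2000.

\bibitem[KL15]{KL15}
D.~R. Karger and M.~S. Levine.
Fast augmenting paths by random sampling from residual graphs.
\emph{SIAM J. Comput.}, 44(2), 2015. Also STOC 2002.

\bibitem[KP26]{KP26}
E.~Kravchenko and M.~Probst Gutenberg.
Partially-dynamic maximum flow in dense graphs. ICALP 2026.
(Cited as described in~\cite{GKP26}.)

\bibitem[Li26]{Li26}
J.~Li. Balancing weights, directed sparsification, and augmenting paths.
arXiv:2604.14633, 2026.

\bibitem[LLZ26]{LLZ26}
G.~Z. Li, J.~Li, and J.~Zhang.
Maximum cardinality matching in $n^{2+o(1)}$ time. arXiv:2610.40591, 2026.

\bibitem[NI92]{NI92}
H.~Nagamochi and T.~Ibaraki.
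A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of
a $k$-connected graph. \emph{Algorithmica}, 7, 1992.

\end{thebibliography}
\end{document}
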